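\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\norm}[1]{\Vert #1\Vert}

\title[A short proof of scattering in four dimensions]{A short proof of scattering for radial bounded solutions of supercritical wave equations in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Camliyurt and Kenig showed that, for odd powers $p\geq 5$, a radial solution of the focusing wave equation on $\R^4$ with bounded critical Sobolev norm is global and scatters. We give a short proof, valid for every real $p>3$. One rescaling limit and integration along characteristics take the place of concentration compactness, the double Duhamel method, and channels of energy.
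\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns real-valued radial solutions of the Cauchy problem
\begin{equation}\label{nlw}
\partial_t^2u-\Delta u=F(u):=|u|^{p-1}u \quad\text{in } I\times\R^4,
\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1),
\end{equation}
with $p>3$. Put
\[
\alpha=\frac{2}{p-1}\in(0,1),\qquad s_p=2-\alpha,\qquad
\HH=\dot H^{s_p}\times\dot H^{s_p-1}(\R^4).
\]
The scaling $u\mapsto\lambda^\alpha u(\lambda t,\lambda x)$ preserves both the equation and the $\HH$ norm of $\vec u=(u,\partial_tu)$. Since $s_p>1$, the problem is energy supercritical. We prove the following.

\begin{Theorem}\label{main}
Let $p>3$, and let $u$ be a radial solution of \eqref{nlw} with data in $\HH$ and maximal interval of existence $(T_-,T_+)$. If
\begin{equation}\label{bound}
A:=\sup_{0\leq t<T_+}\norm{\vec u(t)}_{\HH}<\infty,
\end{equation}
then $T_+=\infty$, and there is a free wave $v$ such that $\norm{\vec u(t)-\vec v(t)}_{\HH}\to0$ as $t\to\infty$.
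\end{Theorem}

For odd integers $p\geq5$ this is the main theorem of Camliyurt and Kenig \cite{CK25}. Results of this type for radial supercritical waves go back to Kenig and Merle \cite{KM11}, who treated the defocusing equation in dimension three; see Killip and Visan \cite{KV11} for higher dimensions. The focusing case is due to Duyckaerts, Kenig, and Merle \cite{DKM14} in dimension three, to Dodson and Lawrie \cite{DL15} in dimension five, and to Camliyurt and Kenig \cite{CK23} in higher odd dimensions. In dimension three, Duyckaerts and Roy \cite{DR17} need the bound only along a sequence of times.

The proof in \cite{CK25}, which is the only earlier one we know in dimension four, has three stages. A profile decomposition and a perturbation theorem produce a solution with the compactness property, which is global by \cite{DKM16}. A double Duhamel argument places this solution in the energy space. Finally, the channels of energy method of Duyckaerts, Kenig, Martel, and Merle \cite{DKMM22} shows that it vanishes. The last stage compares the solution with a family of singular stationary solutions, and it needs a separate analysis of solutions that are odd in time.

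None of these steps is used here. Apart from textbook analysis, we quote only the Strichartz estimates and the fractional chain rule, and both serve only in the local theory.

\subsection{Outline of the proof of Theorem~\ref{main}}
The function $w=r^{3/2}u$ solves a one-dimensional wave equation with a potential of size $O(r^{-2})$. In Section~\ref{sec:local} we check that $u$ scatters if the scale invariant amplitude $r^\alpha|u|$ is eventually small. If $u$ does not scatter, we rescale around points where this amplitude is at least $\eps$ and whose radius is almost maximal. This gives a nonzero limit solution $U$ (Section~\ref{sec:rescaling}).

In Section~\ref{sec:decay} we integrate along characteristics. Up to an error of size $R^{-\alpha}$ in $L^2(R,\infty)$, the second derivatives of $w$ are given by two fixed radiation profiles. These profiles disappear under the rescaling, so the second derivatives of $W=r^{3/2}U$ obey the error bound itself.

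Sections~\ref{sec:rig1} and~\ref{sec:rig2} show that such a $U$ must vanish at time zero. The usual obstacles in dimension four are the non-radiative free waves $r^{-2}$ and $tr^{-2}$. Both are annihilated by $\partial_t^2$, and we work with $W_{tt}$. We show that $W_{tt}=O(r^{-1/2-\alpha})$, which is better than the decay $r^{-1/2}$ permitted by the linear equation. The equation for $W_{tt}$ contains the term $F''(U)U_t^2$, but Landau's inequality
\begin{equation}\label{landau}
\norm{f'}_{L^\infty}^2\leq4\norm{f}_{L^\infty}\norm{f''}_{L^\infty}
\qquad\text{on a half-line}
\end{equation}
bounds it linearly in $U_{tt}$. A single integral inequality then gives $W_{tt}=0$ for $t\geq0$, and an ODE argument finishes the proof.

Several ingredients come from earlier work. Integration along characteristics was used by Kenig and Merle \cite[Section~3]{KM11} to prove decay of compact solutions in dimension three. The profiles in Section~\ref{sec:decay} are versions of Friedlander's radiation fields \cite{F80,DKM19}, and their disappearance in the limit plays the role of the reduced Duhamel formula of \cite{TVZ08}. The idea of gaining regularity for a non-radiative solution and then differentiating in time is from \cite[Section~5]{DKMM22}; see \cite{CDKM22} for the classification of such solutions. The choice of a scale that is extremal on a half-line is modeled on \cite{KM10}. Rescaling combined with a uniqueness theorem is a classical route to regularity under a critical bound, as in \cite{ESS03}. We have not seen \eqref{landau} used in this way before.

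\section{Review of the Cauchy problem}\label{sec:local}

Radial functions are regarded as functions of $r=|x|>0$, and the subscripts $t,r$ denote derivatives. Implicit constants may depend on $p$ and on the uniform bounds assumed for the solution at hand.

\subsection{Local well-posedness}
Call $(q,\ell)$ admissible if $2<q\leq\infty$, $2\leq\ell<\infty$, $\frac1q+\frac3{2\ell}\leq\frac34$, and $\frac1q+\frac4\ell=\alpha$. For such a pair and any interval $J\ni t_0$, the Strichartz estimates \cite{GV95,KT98} give
\begin{equation}\label{strichartz}
\norm{v}_{L^q(J;L^\ell)}+\sup_{t\in J}\norm{\vec v(t)}_{\HH}
\les\norm{\vec v(t_0)}_{\HH}+\norm{(\partial_t^2-\Delta)v}_{L^1(J;\dot H^{s_p-1})}.
\end{equation}
The pair $(p-1,4(p-1))$ is admissible, with $\frac1q+\frac3{2\ell}<\frac34$. Hence we can fix a small $\theta>0$ such that $q=(1-\theta)(p-1)$ and $\ell=4q/(1-2\theta)$ also form an admissible pair. Set $X(J)=L^{p-1}(J;L^{4(p-1)})$ and $Y(J)=L^q(J;L^\ell)$. By H\"older's inequality,
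\begin{equation}\label{holder}
\norm{v}_{X(J)}\leq\norm{v}_{L^\infty(J;L^{2(p-1)})}^{\theta}\norm{v}_{Y(J)}^{1-\theta}.
\end{equation}
The fractional chain and product rules \cite{CW91,KPV93}, together with the embedding $\dot H^1(\R^4)\subset L^4$, give
\begin{equation}\label{chain}
\norm{F(f)-F(h)}_{\dot H^{s_p-1}}\les N^{p-1}\norm{f-h}_{\dot H^{s_p}}
+N^{p-2}\norm{f-h}_{L^{4(p-1)}}\bigl(\norm f_{\dot H^{s_p}}+\norm h_{\dot H^{s_p}}\bigr),
\end{equation}
where $N=\norm f_{L^{4(p-1)}}+\norm h_{L^{4(p-1)}}$.

A solution on $I$ is a function with $\vec u\in C(I;\HH)$ and $F(u)\in L^1_{\rm loc}(I;\dot H^{s_p-1})$ that satisfies Duhamel's formula. By \eqref{strichartz} and \eqref{chain}, the condition on $F(u)$ may be replaced by $u\in X(J)$ for all compact $J\subset I$. The Strichartz norms used in \cite{CK25} define the same class, for the same reason. Local existence and uniqueness follow from \eqref{strichartz} and \eqref{chain} by the usual contraction argument.

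\subsection{Reduction to one space dimension}
For a radial function $u$ we write $w=r^{3/2}u$ and
\[
\EE_w(t)=\int_0^\infty\Bigl(w_t^2+w_r^2+\frac{w^2}{r^2}\Bigr)(t,r)\,r^{2\alpha-2}\,dr .
\]
This quantity is invariant under the scaling of \eqref{nlw}.

\begin{Lemma}\label{radial}
\begin{enumerate}
\item[(i)] We have $\EE_w(t)\les\norm{\vec u(t)}_{\HH}^2$.
\item[(ii)] The function $y(s)=e^{\alpha s}u(t,e^s)$ satisfies $\norm y_{H^1(\R)}^2\les\EE_w(t)$. In particular, $r^\alpha|u(t,r)|\les\EE_w(t)^{1/2}$.
\item[(iii)] We have $r^\alpha f(r)\to0$ as $r\to0$ and as $r\to\infty$, uniformly for radial $f$ in a compact subset of $\dot H^{s_p}$. The convergence is also uniform for $f=v(t)$, $t\in\R$, if $v$ is a radial free wave with data in $\HH$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Hardy's inequality states that $\norm{|x|^{-\sigma}f}_{L^2(\R^4)}\les\norm f_{\dot H^\sigma}$ for $0\leq\sigma<2$. Applying it to $u$ with $\sigma=s_p$ and to $\nabla_{t,x}u$ with $\sigma=s_p-1$ gives (i). Part (ii) is a change of variables. Thus $f\mapsto e^{\alpha s}f(e^s)$ is bounded from radial $\dot H^{s_p}$ to $H^1(\R)\subset C_0(\R)$, which proves the first claim in (iii).

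For the second claim we may assume, by density and conservation of the $\HH$ norm, that the data have Fourier support in an annulus. Then $\vec v$ is bounded in $\dot H^{2-\beta}\times\dot H^{1-\beta}$ for each $\beta\in(0,1)$. Parts (i) and (ii), with $\beta$ in place of $\alpha$, give $|v|\les r^{-\beta}$. Now use one $\beta<\alpha$ and one $\beta>\alpha$.
\end{proof}

\begin{Lemma}\label{continuity}
Suppose that $v,v_t,v_r\in L^\infty(\R;L^2(K))$ for every compact interval $K\subset(0,\infty)$. Then $v$ is locally $C^{1/2}$ on $\R\times(0,\infty)$, with bounds depending only on these norms.
\end{Lemma}

\begin{proof}
H\"older continuity in $r$ follows from the Cauchy--Schwarz inequality. The average of $v(t,\cdot)$ over $[r,r+h]$ differs from $v(t,r)$ by $O(h^{1/2})$, and its time derivative is $O(h^{-1/2})$. To compare two times $t,t'$, take $h=|t-t'|$.
\end{proof}

Suppose now that $(\partial_t^2-\Delta)u=\one_J(t)F(u)$ for $r>0$, where $J$ is an interval, and that $\EE_w$ is bounded. Then, in the sense of distributions,
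\begin{equation}\label{1d}
w_{tt}-w_{rr}=g:=-\frac{3}{4r^2}\,w+\one_J(t)\,r^{3/2}F(u).
\end{equation}
Since $|u|^{p-1}\les r^{-2}$ by Lemma~\ref{radial}, we have $|g|\les r^{-2}|w|$ and $|g_r|\les r^{-2}(|w_r|+|w|/r)$. The bound on $\EE_w$ therefore gives, for all $R>0$,
\begin{equation}\label{gbound}
\norm{g(t)}_{L^2(R,\infty)}\les R^{-\alpha},\qquad
\norm{g_r(t)}_{L^2(R,\infty)}\les R^{-1-\alpha}.
\end{equation}
Here and below, $L^2(R,\infty)$ is taken with respect to $dr$.

\subsection{A scattering criterion}

\begin{Lemma}\label{small}
For each $A$ there is $\eps_1>0$ with the following property. Let $u$ be a radial solution satisfying \eqref{bound}. Let $r_0\in(0,\infty]$, with $r_0=\infty$ if $T_+=\infty$. If $r^\alpha|u(t,r)|\leq\eps_1$ for all $r<r_0$ and all $t$ sufficiently close to $T_+$, then $T_+=\infty$ and $u$ scatters.
\end{Lemma}

\begin{proof}
Let $J=[t_0,t_1]$ with $t_0$ close to $T_+$ and $t_1<T_+$, and put $\xi=\norm u_{X(J)}$. By \eqref{strichartz} and \eqref{chain}, $\norm u_{Y(J)}\les1+\xi^{p-1}$. Since $2(p-1)\alpha=4$, Lemma~\ref{radial} gives, for $t\in J$,
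\[
\int_{|x|<r_0}|u|^{2(p-1)}\,dx\les\int_0^{r_0}|r^\alpha u|^{2(p-1)}\,\frac{dr}r\les\eps_1^{2p-4}.
\]
If $r_0<\infty$, the bound $|u|\les r^{-\alpha}$ shows that $u(t)$ is bounded in $L^{4(p-1)}(|x|\geq r_0)$. Applying \eqref{holder} to $\one_{r<r_0}u$, we obtain
\[
\xi\leq C(A)\,\eps_1^{\theta(p-2)/(p-1)}(1+\xi^{p-1})+C(A,r_0)(T_+-t_0)^{1/(p-1)},
\]
where the last term is absent if $r_0=\infty$. We choose $\eps_1$ and then $t_0$ so that this implies $\xi\leq\frac14(1+\xi^{p-1})+\frac14$. The value $\xi=1$ is then excluded, so $\xi<1$ for all $t_1$ by continuity.

By \eqref{chain}, $F(u)\in L^1([t_0,T_+);\dot H^{s_p-1})$. Duhamel's formula now gives a free wave $v$ with $\norm{\vec u(t)-\vec v(t)}_\HH\to0$ as $t\to T_+$. If $T_+$ were finite, local existence would continue $u$ beyond $T_+$.
\end{proof}

\section{Rescaling procedure}\label{sec:rescaling}

In this section and the next, $u$ is a counterexample to Theorem~\ref{main}. With $\eps_1$ as in Lemma~\ref{small}, we fix
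\begin{equation}\label{epsilon}
\eps=\min(\eps_0,\eps_1),\qquad\text{where}\quad 4p^2\eps_0^{p-1}=\alpha .
\end{equation}

\subsection{The choice of scales}
We first extend $u|_{[0,T_+)}$ to all times. The function $|F(u)|\les r^{-2-\alpha}$ is locally integrable on $\R^4$, so the pairing of $\vec u(t)$ with a test function is Lipschitz in $t$. Hence, if $T_+<\infty$, $\vec u(t)$ has a weak limit $\vec u(T_+)\in\HH$ as $t\to T_+$. We define $u$ for $t\geq T_+$ to be the free wave with these data. For $t\leq0$ we redefine $u$ to be the free wave with data $\vec u(0)$.

The extended $\vec u$ is bounded and weakly continuous in $\HH$. It satisfies \eqref{1d} on $\R\times(0,\infty)$ with $J=[0,T_+)$, and $u$ is continuous there by Lemma~\ref{continuity}.

If $T_+=\infty$, let $r_0=\infty$. Otherwise, use Lemma~\ref{radial}(iii) to choose $r_0<\infty$ such that $r^\alpha|u(T_+,r)|<\eps$ for $0<r\leq r_0$. Define
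\[
E=\{(t,r):\ 0\leq t<T_+,\ 0<r<r_0,\ r^\alpha|u(t,r)|\geq\eps\}.
\]
By Lemma~\ref{small}, $E$ contains points with $t$ arbitrarily close to $T_+$.

\begin{Lemma}\label{scales}
There are points $(t_n,\lambda_n)\in E$ for which one of the following holds.
\begin{enumerate}
\item[(a)] The set $E$ has no point with $t\geq t_n$ and $r\geq2\lambda_n$. Moreover, $t_n\to T_+$, the sequence $\lambda_n$ is bounded, and $\lambda_n\to0$ if $T_+<\infty$.
\item[(b)] The set $E$ has no point with $t\leq t_n$ and $r\geq2\lambda_n$. Moreover, $T_+=\infty$ and $\lambda_n\to\infty$.
\end{enumerate}
In both cases $|t_n|+|\log\lambda_n|\to\infty$.
\end{Lemma}

\begin{proof}
Suppose that $r$ is bounded on $E$. Take $T_n\uparrow T_+$, and choose $(t_n,\lambda_n)\in E$ with $t_n\geq T_n$ and
\[
2\lambda_n>\sup\{r:(t,r)\in E,\ t\geq T_n\}.
\]
If $T_+<\infty$, a limit point $r_*>0$ of $\lambda_n$ would satisfy $r_*\leq r_0$ and $r_*^\alpha|u(T_+,r_*)|\geq\eps$, contrary to the choice of $r_0$. This gives (a).

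If $r$ is unbounded on $E$, then $T_+=\infty$. For large $n$ let $\rho_n=\sup\{r:(t,r)\in E,\ t\leq n\}$. Since $\vec u([0,n])$ is compact in $\HH$, Lemma~\ref{radial}(iii) shows that $\rho_n$ is finite. Also $\rho_n\to\infty$. Choosing $(t_n,\lambda_n)\in E$ with $t_n\leq n$ and $2\lambda_n>\rho_n$ gives (b).
\end{proof}

\subsection{The limit solution}
Let $u_n(t,r)=\lambda_n^\alpha u(t_n+\lambda_nt,\lambda_nr)$ and $w_n=r^{3/2}u_n$. Then $\EE_{w_n}(t)$ is bounded uniformly in $n$ and $t$. By Lemma~\ref{continuity} and the Arzel\`a--Ascoli theorem, a subsequence of $u_n$ converges locally uniformly on $\R\times(0,\infty)$ to a continuous function $U$. Put $W=r^{3/2}U$. Suprema in $t$ of integral norms of $W$ are understood as essential suprema.

\begin{Proposition}\label{limit}
We have $|U(0,1)|\geq\eps$ and
\begin{equation}\label{limiteq}
W_{tt}-W_{rr}=G:=-\frac3{4r^2}\,W+r^{3/2}F(U)\quad\text{on }\R\times(0,\infty),
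\qquad \sup_{t\in\R}\EE_W(t)<\infty .
\end{equation}
Moreover, $r^\alpha|U(t,r)|\leq\eps$ for $r\geq2$, either for all $t\geq0$ or for all $t\leq0$.
\end{Proposition}

\begin{proof}
The first claim holds because $(t_n,\lambda_n)\in E$, and the bound on $\EE_W$ follows from weak lower semicontinuity.

The function $w_n$ solves \eqref{1d} with $J=J_n=[-t_n/\lambda_n,(T_+-t_n)/\lambda_n)$. After passing to a subsequence, the endpoints of $J_n$ converge to $\tau_-\in[-\infty,0]$ and $\tau_+\in[0,\infty]$. If $\tau_-$ is finite, we are in case (b), so $\lambda_n\to\infty$. If $\tau_+$ is finite, then $T_+<\infty$, so $\lambda_n\to0$. Since $u$ is a fixed free wave on each side of $[0,T_+)$, Lemma~\ref{radial}(iii) gives
\[
U(t,r)=0\qquad\text{for }t\notin[\tau_-,\tau_+].
\]
Thus $\one_{J_n}F(u_n)\to F(U)$ almost everywhere and locally boundedly, which proves \eqref{limiteq}.

In case (a), let $0<t<\tau_+$ and $r>2$. For large $n$, the point $(t_n+\lambda_nt,\lambda_nr)$ lies in $[t_n,T_+)\times(2\lambda_n,r_0)$. It is therefore not in $E$, so $r^\alpha|u_n(t,r)|<\eps$. Since $U$ is continuous and vanishes for $t>\tau_+$, the last claim holds for all $t\geq0$. In case (b) the same argument applies for $t\leq0$.
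\end{proof}

\section{Decay results for the limit solution}\label{sec:decay}

The following estimate expresses that $U$ does not radiate.

\begin{Proposition}\label{decay}
For all $R>0$,
\begin{equation}\label{nonrad}
\sup_{t\in\R}\norm{\nabla_{t,r}^2W(t)}_{L^2(R,\infty)}\les R^{-\alpha}.
\end{equation}
\end{Proposition}

We use the Hilbert space $\dot H^{-\alpha}(\R)$ of tempered distributions $\Gamma$ whose Fourier transform is a function with $|\xi|^{-\alpha}\hat\Gamma\in L^2(\R)$. The first lemma transfers the critical bound to the line; compare \cite[Section~3]{KM11}.

\begin{Lemma}\label{line}
If $(f_0,f_1)\in\HH$ is radial and $b=\one_{r>0}\,r^{3/2}(f_1-\partial_rf_0)$, then $\norm{b'}_{\dot H^{-\alpha}(\R)}\les\norm{(f_0,f_1)}_{\HH}$.
\end{Lemma}

\begin{proof}
For $\Omega\in L^\infty(S^3)$ and a Schwartz function $\phi$ on $\R^4$, let
\[
L\phi(r)=\one_{r>0}\,r^{3/2}\int_{S^3}\Omega(\omega)\phi(r\omega)\,d\omega .
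\]
By the Cauchy--Schwarz and Hardy inequalities,
$\norm{|\xi|^\sigma\widehat{L\phi}}_{L^2(\R)}\les\norm{|\xi|^\sigma\hat\phi}_{L^2(\R^4)}$
for $\sigma=0$ and $\sigma=1$. By interpolation this also holds for $\sigma=1-\alpha=s_p-1$. In other words, $\norm{(L\phi)'}_{\dot H^{-\alpha}}\les\norm\phi_{\dot H^{s_p-1}}$, and the estimate extends to $\dot H^{s_p-1}$ by density. Apply it with $(\phi,\Omega)=(f_1,1)$ and with $(\phi,\Omega)=(\partial_jf_0,\omega_j)$ for $j=1,\dots,4$.
\end{proof}

\begin{Lemma}\label{radiation}
For the extended solution $u$ there are $\Gamma_\pm\in\dot H^{-\alpha}(\R)$ such that, for all $t\in\R$ and $R>0$,
\begin{equation}\label{profile}
\norm{(w_{tr}\mp w_{rr})(t,\cdot)-\Gamma_\pm(\cdot\mp t)}_{L^2(R,\infty)}\les R^{-\alpha}.
\end{equation}
\end{Lemma}

\begin{proof}
By time reversal it suffices to treat the upper signs. Let $z=w_t-w_r$ and $b=\one_{r>0}\,r^{3/2}(u_t-u_r)$, so that $z=b-\frac32w/r$ for $r>0$. By \eqref{1d}, $(\partial_t+\partial_r)z=g$. Since $z$ is weakly continuous in time, we have for all $t<T$
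\[
z(t,r)=z(T,r+T-t)-\int_0^{T-t}g(t+\sigma,r+\sigma)\,d\sigma .
\]
Put $\Gamma_T=b_r(T,\cdot+T)$. Differentiating in $r$, in the sense of distributions on $(0,\infty)$, gives
\[
z_r(t,r)-\Gamma_T(r-t)=-\frac32\Bigl(\frac wr\Bigr)_r(T,r+T-t)-\int_0^{T-t}g_r(t+\sigma,r+\sigma)\,d\sigma .
\]
The bound on $\EE_w$ gives $\norm{(w/r)_r(T)}_{L^2(R,\infty)}\les R^{-\alpha}$. By \eqref{gbound} and Minkowski's inequality, it follows that
\[
\norm{z_r(t,\cdot)-\Gamma_T(\cdot-t)}_{L^2(R,\infty)}\les R^{-\alpha}+\int_0^\infty(R+\sigma)^{-1-\alpha}\,d\sigma\les R^{-\alpha}.
\]
By Lemma~\ref{line}, $\Gamma_T$ is bounded in $\dot H^{-\alpha}(\R)$. Let $\Gamma_+$ be its weak limit along some sequence $T\to\infty$. The last estimate passes to this limit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{decay}]
By scaling, $w_n$ satisfies \eqref{profile} with the same constant and with the profiles
\[
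\Gamma_{\pm,n}(y)=\lambda_n^{\alpha+1/2}\,\Gamma_\pm(\lambda_ny\mp t_n).
\]
These have the same $\dot H^{-\alpha}$ norms as $\Gamma_\pm$, and we claim that they converge weakly to zero. By density we may assume that $\Gamma_\pm$ and the test function have Fourier transforms in $C_c^\infty(\R\setminus\{0\})$. Along a subsequence with $|\log\lambda_n|\to\infty$, the Fourier supports are eventually disjoint. Along a subsequence with $\log\lambda_n$ convergent, Lemma~\ref{scales} gives $|t_n|\to\infty$, and the pairing tends to zero by the Riemann--Lebesgue lemma. This proves the claim.

Consequently, $\partial_r(\partial_t\mp\partial_r)w_n-\Gamma_{\pm,n}(r\mp t)$ converges to $W_{tr}\mp W_{rr}$ in the sense of distributions on $\R\times(0,\infty)$. Its norm in $L^\infty(\R;L^2(R,\infty))$ is $O(R^{-\alpha})$, so the same is true of the limit. This bounds $W_{tr}$ and $W_{rr}$. Finally, $W_{tt}=W_{rr}+G$, and $G$ satisfies \eqref{gbound}.
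\end{proof}

\section{Rigidity Method Part I: Estimates outside a wave cone}\label{sec:rig1}

The remaining two sections prove the following statement, which no longer involves $u$.

\begin{Proposition}\label{rigidity}
Let $U$ be continuous on $\R\times(0,\infty)$, and suppose that $W=r^{3/2}U$ satisfies \eqref{limiteq} and \eqref{nonrad}. If $r^\alpha|U(t,r)|\leq\eps_0$ for all $t\geq0$ and $r\geq2$, with $\eps_0$ as in \eqref{epsilon}, then $U(0,\cdot)=0$.
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
If the theorem fails, Propositions~\ref{limit} and~\ref{decay} provide a function $U$ with $U(0,1)\neq0$ such that either $U(t,r)$ or $U(-t,r)$ satisfies the hypotheses of Proposition~\ref{rigidity}. This is a contradiction.
\end{proof}

From now on, $U$ is as in Proposition~\ref{rigidity}. By Lemma~\ref{radial}(ii), $|U|\les r^{-\alpha}$. We first solve for $W_{tt}$ starting from $r=\infty$.

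\begin{Lemma}\label{formula}
The functions $W_t$, $W_r$, $W_{tt}$, and $G_{tt}$ are continuous. Moreover, $|W_{tt}|\les r^{-1/2-\alpha}$ and
\begin{equation}\label{cone}
W_{tt}(t,r)=-\frac12\int_r^\infty\Bigl(\int_{|\tau-t|\leq\rho-r}G_{tt}(\tau,\rho)\,d\tau\Bigr)d\rho .
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{limiteq}, \eqref{nonrad}, and Lemma~\ref{continuity}, $W_t$ and $W_r$ are continuous. Sobolev's inequality on $(R,2R)$ gives
\[
\norm{W_t}_{L^\infty(R,2R)}\les R^{-1/2}\norm{W_t}_{L^2(R,2R)}+R^{1/2}\norm{W_{tr}}_{L^2(R,2R)}\les R^{1/2-\alpha}.
\]
Hence $G_t$ is continuous and $|G_t|\les r^{-2}|W_t|\les r^{-3/2-\alpha}$. The integrals
\[
I_\pm(t,r)=\int_0^\infty G_t(t\pm\sigma,r+\sigma)\,d\sigma
\]
are therefore continuous and $O(r^{-1/2-\alpha})$. They satisfy $(\partial_t\pm\partial_r)I_\pm=\mp G_t$, while \eqref{limiteq} gives $(\partial_t\pm\partial_r)(W_{tt}\mp W_{tr})=G_t$. It follows that
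\[
W_{tt}\mp W_{tr}\pm I_\pm=c_\pm(r\mp t)
\]
for some $c_\pm\in L^2_{\rm loc}(\R)$. By \eqref{nonrad}, the $L^2(R,R+1)$ norm of the left side tends to zero as $R\to\infty$, uniformly in $t$. Sending $R\to\infty$ with $R\mp t$ fixed shows that $c_\pm=0$. Thus
\[
W_{tt}=\tfrac12(I_--I_+),
\]
which gives the continuity and the decay of $W_{tt}$. Since $F\in C^2$, the function $G_{tt}$ is continuous as well, and the last identity is \eqref{cone}.
\end{proof}

The integral in \eqref{cone} involves negative times, where the smallness hypothesis does not apply. Finite speed of propagation supplies what is missing.

\begin{Lemma}\label{exterior}
We have $\sup_{|t|\leq r}r^\alpha|U(t,r)|\to0$ as $r\to\infty$.
\end{Lemma}

\begin{proof}
The functions $W^\lambda(t,r)=\lambda^{\alpha-3/2}W(\lambda t,\lambda r)$ satisfy \eqref{limiteq} and \eqref{nonrad} with the same constants as $W$. By Lemma~\ref{continuity} they form a precompact family in $C^1_{\rm loc}(\R\times(0,\infty))$. Let $V$ be any limit as $\lambda\to\infty$.

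Since $W\in C^1$, Fatou's lemma gives $\EE_W(0)<\infty$. The part of $\EE_{W^\lambda}(0)$ over $r>\delta$ equals the part of $\EE_W(0)$ over $r>\lambda\delta$, so it tends to zero for each $\delta>0$. Hence $V(0,\cdot)=V_t(0,\cdot)=0$. Also $|V_{tt}-V_{rr}|\les r^{-2}|V|$. We apply d'Alembert's formula and Gronwall's inequality on characteristic triangles whose base is a compact subinterval of $(0,\infty)$. This gives $V=0$ for $|t|<r$, and hence for $|t|\leq r$ by continuity. Therefore $\lambda^\alpha U(\lambda t,\lambda)=W^\lambda(t,1)\to0$ uniformly for $|t|\leq1$.
\end{proof}

\section{Rigidity Method Part II: Stationary solutions}\label{sec:rig2}

\begin{proof}[Proof of Proposition~\ref{rigidity}]
\textit{Step 1. A linear integral inequality.} Define
\[
M(r)=\sup_{t\geq-r}|W_{tt}(t,r)|,\qquad \eta(r)=\sup_{t\geq-r}r^\alpha|U(t,r)|,\qquad\kappa=\tfrac12+\alpha .
\]
The function $\eta$ is bounded, and $M(r)\les r^{-\kappa}$ by Lemma~\ref{formula}. By hypothesis and Lemma~\ref{exterior}, there is $R$ such that $\eta(r)\leq\eps_0$ for $r\geq R$.

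Recall Landau's inequality \eqref{landau} from \cite{L14}. It follows by optimizing in $h>0$ the Taylor bound $|f'(t)|\leq\frac2h\norm f_{L^\infty}+\frac h2\norm{f''}_{L^\infty}$. Applied to $U(\cdot,r)$ on $[-r,\infty)$, it gives
\[
r^{3/2}U_t(t,r)^2\leq4r^{-\alpha}\eta(r)M(r),\qquad t\geq-r .
\]
We insert this in the identity
\[
G_{tt}=-\frac3{4r^2}W_{tt}+F'(U)W_{tt}+r^{3/2}F''(U)U_t^2 .
\]
Since $\alpha(p-1)=2$ and $p+4p(p-1)\leq4p^2$, we find
\[
|G_{tt}(t,r)|\leq r^{-2}\Bigl(\frac34+4p^2\eta(r)^{p-1}\Bigr)M(r),\qquad t\geq-r .
\]
If $t\geq-r$, every point $(\tau,\rho)$ in the integral \eqref{cone} has $\tau\geq-\rho$. Hence
\begin{equation}\label{volterra}
M(r)\leq\int_r^\infty\frac{\rho-r}{\rho^2}\Bigl(\frac34+4p^2\eta(\rho)^{p-1}\Bigr)M(\rho)\,d\rho,\qquad r>0 .
\end{equation}

\textit{Step 2. The solution is stationary for $t\geq0$.} Let $K=\sup_{r\geq R}r^\kappa M(r)$, which is finite. For $\rho\geq R$ we have $4p^2\eta(\rho)^{p-1}\leq\alpha$ by \eqref{epsilon}. Since
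\[
\int_r^\infty(\rho-r)\rho^{-2-\kappa}\,d\rho=\frac{r^{-\kappa}}{\kappa(\kappa+1)},
\qquad \kappa(\kappa+1)=\frac34+2\alpha+\alpha^2,
\]
inequality \eqref{volterra} yields
\[
K\leq\frac{\frac34+\alpha}{\frac34+2\alpha+\alpha^2}\,K .
\]
Thus $K=0$. For $r<R$, \eqref{volterra} now gives $M(r)\les\int_r^RM(\rho)\,d\rho/\rho$, so $M\equiv0$ by Gronwall's inequality. For each $r>0$, the function $U(\cdot,r)$ is therefore affine and bounded on $[-r,\infty)$, hence constant. In particular, $U(t,r)=Z(r)$ for $t\geq0$, where
\[
Z''+\frac3rZ'+F(Z)=0,\qquad r>0.
\]

\textit{Step 3. The stationary solution vanishes.} We use the Emden--Fowler variable $y(s)=e^{\alpha s}Z(e^s)$. It belongs to $H^1(\R)$ by Lemma~\ref{radial}(ii), and it solves
\[
y''+2(1-\alpha)y'-\alpha(2-\alpha)y+|y|^{p-1}y=0 .
\]
The function
\[
H=\frac12(y')^2-\frac{\alpha(2-\alpha)}2\,y^2+\frac{|y|^{p+1}}{p+1}
\]
is integrable on $\R$ and satisfies $H'=-2(1-\alpha)(y')^2\leq0$. A monotone integrable function on $\R$ is zero. Since $\alpha<1$, it follows that $y'=0$, and then $y=0$ because $y\in L^2(\R)$. Thus $U(0,\cdot)=Z=0$.
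\end{proof}

\begin{thebibliography}{99}

\bibitem{CK23}
G.~Camliyurt and C.~E.~Kenig.
Scattering for radial bounded solutions of focusing supercritical wave equations in odd dimensions.
\emph{Nonlinear Anal.}, 236: Paper No.~113352, 2023.

\bibitem{CK25}
G.~Camliyurt and C.~E.~Kenig.
Scattering for radial bounded solutions of focusing supercritical wave equations in four dimensions.
arXiv preprint, August 2025.

\bibitem{CW91}
F.~M.~Christ and M.~I.~Weinstein.
Dispersion of small amplitude solutions of the generalized Korteweg--de Vries equation.
\emph{J. Funct. Anal.}, 100:87--109, 1991.

\bibitem{CDKM22}
C.~Collot, T.~Duyckaerts, C.~Kenig, and F.~Merle.
On classification of non-radiative solutions for various energy-critical wave equations.
arXiv:2211.16085.

\bibitem{DL15}
B.~Dodson and A.~Lawrie.
Scattering for radial, semi-linear, super-critical wave equations with bounded critical norm.
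\emph{Arch. Ration. Mech. Anal.}, 218:1459--1529, 2015.

\bibitem{DKMM22}
T.~Duyckaerts, C.~Kenig, Y.~Martel, and F.~Merle.
Soliton resolution for critical co-rotational wave maps and radial cubic wave equation.
\emph{Comm. Math. Phys.}, 391:779--871, 2022.

\bibitem{DKM14}
T.~Duyckaerts, C.~Kenig, and F.~Merle.
Scattering for radial, bounded solutions of focusing supercritical wave equations.
\emph{Int. Math. Res. Not. IMRN}, (1):224--258, 2014.

\bibitem{DKM16}
T.~Duyckaerts, C.~Kenig, and F.~Merle.
Global existence for solutions of the focusing wave equation with the compactness property.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 33:1675--1690, 2016.

\bibitem{DKM19}
T.~Duyckaerts, C.~Kenig, and F.~Merle.
Scattering profile for global solutions of the energy-critical wave equation.
arXiv:1601.02107.

\bibitem{DR17}
T.~Duyckaerts and T.~Roy.
Blow-up of the critical Sobolev norm for nonscattering radial solutions of supercritical wave equations on $\R^3$.
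\emph{Bull. Soc. Math. France}, 145:503--573, 2017.

\bibitem{ESS03}
L.~Escauriaza, G.~Seregin, and V.~\v{S}ver\'ak.
$L_{3,\infty}$-solutions of the Navier--Stokes equations and backward uniqueness.
\emph{Russian Math. Surveys}, 58:211--250, 2003.

\bibitem{F80}
F.~G.~Friedlander.
Radiation fields and hyperbolic scattering theory.
\emph{Math. Proc. Cambridge Philos. Soc.}, 88:483--515, 1980.

\bibitem{GV95}
J.~Ginibre and G.~Velo.
Generalized Strichartz inequalities for the wave equation.
\emph{J. Funct. Anal.}, 133:50--68, 1995.

\bibitem{KT98}
M.~Keel and T.~Tao.
Endpoint Strichartz estimates.
\emph{Amer. J. Math.}, 120:955--980, 1998.

\bibitem{KM10}
C.~Kenig and F.~Merle.
Scattering for $\dot H^{1/2}$ bounded solutions to the cubic, defocusing NLS in 3 dimensions.
\emph{Trans. Amer. Math. Soc.}, 362:1937--1962, 2010.

\bibitem{KM11}
C.~Kenig and F.~Merle.
Nondispersive radial solutions to energy supercritical non-linear wave equations, with applications.
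\emph{Amer. J. Math.}, 133:1029--1065, 2011.

\bibitem{KPV93}
C.~Kenig, G.~Ponce, and L.~Vega.
Well-posedness and scattering results for the generalized Korteweg--de Vries equation via the contraction principle.
\emph{Comm. Pure Appl. Math.}, 46:527--620, 1993.

\bibitem{KV11}
R.~Killip and M.~Visan.
The radial defocusing energy-supercritical nonlinear wave equation in all space dimensions.
\emph{Proc. Amer. Math. Soc.}, 139:1805--1817, 2011.

\bibitem{L14}
E.~Landau.
Einige Ungleichungen f\"ur zweimal differentiierbare Funktionen.
\emph{Proc. London Math. Soc. (2)}, 13:43--49, 1914.

\bibitem{TVZ08}
T.~Tao, M.~Visan, and X.~Zhang.
Minimal-mass blowup solutions of the mass-critical NLS.
\emph{Forum Math.}, 20:881--919, 2008.

\end{thebibliography}

\end{document}
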